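\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\hv}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[CMCs with prescribed volume and small mean curvature]{Constant mean curvature hypersurfaces with prescribed volume and small mean curvature}
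\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed three-manifold and let $\theta\in(0,1)$. We show that a generic smooth metric on $M$ admits a sequence of closed embedded constant mean curvature surfaces which enclose exactly the fraction $\theta$ of the volume and whose mean curvatures tend to zero. For $\theta=\frac12$, this says that the second case in an alternative of Mazurowski and Zhou always occurs. In dimensions $4\le n+1\le 7$, we prove the half-volume statement for generic metrics of class $C^k$, where $2\le k\le n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a closed, connected Riemannian manifold. Variational constructions of constant mean curvature (CMC) hypersurfaces in $M$ usually prescribe either the mean curvature or the enclosed volume, and lose control of the other quantity. Mazurowski and Zhou \cite{MZalt} linked the two problems by an alternative. If $3\le n+1\le 7$, $g$ is generic and $c>0$, then $M$ contains infinitely many closed almost-embedded hypersurfaces of at least one of the following kinds:
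\begin{itemize}
\item[(i)] those with constant mean curvature $c$;
\item[(ii)] those with constant mean curvature less than $c$ which enclose half the volume of $M$.
\end{itemize}
In this paper we show that in dimension three the second case always occurs. The surfaces can be taken to be embedded, and one half can be replaced by any other fraction.

\begin{theorem}\label{thm:main}
Let $M^3$ be a closed, connected manifold and let $\theta\in(0,1)$. For a $C^\infty$-generic metric $g$ on $M$, there are regions $\Omega_j\subset M$ with
\[
\vol(\Omega_j)=\theta\vol(M)
\]
whose boundaries are smooth, closed, embedded surfaces of constant mean curvature $H_j>0$, such that $H_j\to0$ and $\area(\bd\Omega_j)\to\infty$. In particular, for a generic metric, case {\rm(ii)} occurs for every $c>0$.
\end{theorem}

In the remaining dimensions we obtain (ii) for metrics of finite regularity.

\begin{theorem}\label{thm:high}
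Let $M^{n+1}$ be a closed, connected manifold with $4\le n+1\le 7$, and let $2\le k\le n-1$. For a generic metric in the space of $C^k$ metrics on $M$, there are regions $\Omega_j$ with $\vol(\Omega_j)=\frac12\vol(M)$ whose boundaries are closed, embedded $C^k$ hypersurfaces of constant mean curvature $H_j>0$, such that $H_j\to0$ and $\area(\bd\Omega_j)\to\infty$.
\end{theorem}

Here generic is meant in the sense of Baire, and hypersurfaces need not be connected. The proof of Theorem \ref{thm:main} also applies to generic $C^k$ metrics for every $k\ge2$. Thus, for a generic $C^2$ metric, (ii) occurs for every $c>0$ in the whole range $3\le n+1\le7$.

\subsection{Background and Motivation}
For $3\le n+1\le7$, Zhou and Zhu \cite{ZZ} constructed a closed almost-embedded hypersurface with any prescribed constant mean curvature $c$. Dey \cite{Dey} showed that the number of such hypersurfaces tends to infinity as $c\to0$. These results do not prescribe the volume.

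In the other direction, Mazurowski and Zhou \cite{MZhalf} showed that for generic metrics in dimensions three to five, the half-volume spectrum is realized by half-volume CMC hypersurfaces. Jiao and Zhu \cite{JZ} recently proved that this spectrum interlaces with the volume spectrum, and deduced a lower bound for the number of half-volume CMCs of bounded area. These results do not show that the mean curvature is small. Mazurowski and Zhou \cite{MZalt} ask whether it tends to zero along their sequence. Our theorems show that a sequence of half-volume CMCs with this property exists, although we do not claim that it realizes the half-volume spectrum.

It is also conjectured in \cite{MZhalf} that every volume is enclosed by at least two CMC hypersurfaces. Away from half the volume, the symmetry $\Omega\mapsto M\setminus\Omega$ behind the multiplicity results above is lost. Theorem \ref{thm:main} nevertheless gives infinitely many solutions for each fixed volume fraction on a generic three-manifold.

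Our proof combines the equidistribution theorem of Marques, Neves and Song \cite{MNS} with a gluing construction based on Karcher's saddle towers \cite{Kar}. Desingularization by Scherk towers is due to Kapouleas and to Traizet \cite{Tra}. A general theorem for minimal surfaces crossing along curves is described by Kapouleas in \cite{Kap}. We need junctions with many parallel sheets, but we are free to perturb the metric, so a solution to high order in the gluing parameter suffices. Absorbing an error into the metric is a familiar device; see \cite{DHLS} for a recent example. Our treatment of the slowly varying period follows Whitham's averaging method \cite{Whi}.

\begin{rem}
One would like to know that (ii) occurs for every smooth metric in every dimension $3\le n+1\le7$. We do not prove this. When $n+1\ge4$ our argument does not reach $C^\infty$-generic metrics, and in Theorem \ref{thm:main} the generic set depends on $\theta$.
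\end{rem}

\subsection{Outline of Paper}
Section \ref{sec:prelim} contains preliminary material and reduces both theorems to density statements. For Theorem \ref{thm:main}, it suffices to find a dense set of metrics in which an embedded \emph{minimal} surface encloses exactly the fraction $\theta$.

In Section \ref{sec:glue}, we show that weighted minimal surfaces meeting in equilibrium along curves can be desingularized after a small change of metric. Since we can choose the parities of the multiplicities, any union of complementary regions can be made the enclosed region.

In Section \ref{sec:limits}, we show that for a generic metric some isoperimetric region of each volume is an $L^1$ limit of regions with minimal boundary. The idea is to replace $\vol(\Omega)$ by the area of $\Sigma\cap\Omega$, where $\Sigma$ is a nearly equidistributed minimal surface. The solutions of the modified isoperimetric problem are minimal away from $\Sigma$ and are refracted along $\Sigma$, so Section \ref{sec:glue} applies to them.

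In Section \ref{sec:proof}, we pass from approximate to exact volume and prove Theorem \ref{thm:main}. Section \ref{sec:high} proves Theorem \ref{thm:high} by a separate min-max argument.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, metrics are smooth and converge in $C^\infty$.

\subsection{Conformal Perturbations}
We write $H=\dv\nu$ for the mean curvature, where $\nu$ is the outward normal in the case of a boundary. The Jacobi operator $L$ is the linearization of $H$. A compact minimal hypersurface is \emph{nondegenerate} if $L$ has trivial kernel with Dirichlet boundary conditions. Such a hypersurface persists under small changes of the metric and of the boundary.

In the metric $e^{2\varphi}g$ the mean curvature is $e^{-\varphi}(H+n\bd_\nu\varphi)$. Let $d$ denote a local signed distance to the hypersurface, and let $\chi$ be a cutoff equal to one near zero. We use two standard consequences.
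\begin{itemize}
\item[(P1)] An error $f$ in the mean curvature, supported where the hypersurface is embedded, is removed by taking $\varphi=-\frac1n f\,d\,\chi(d)$.
\item[(P2)] Suppose each component of a compact immersed minimal hypersurface has a point lying on no other sheet. Let $\varphi$ be $td^2$ times bump functions at these points. The hypersurface stays minimal, and it is nondegenerate for small $t\ne0$, because its eigenvalues move strictly monotonically. See \cite[Proposition 2.3]{IMN} and \cite[Lemma 4]{MNS}.
\end{itemize}

Let $\mathcal U(\theta,c,A)$ be the set of $C^2$ metrics admitting a region of volume fraction $\theta$ whose boundary is embedded, has area greater than $A$, and has constant mean curvature in $(0,c)$.

\begin{lem}\label{lem:open}
Suppose the smooth metric $g$ admits a region $\Omega$ of volume fraction $\theta$ whose boundary is embedded, has area greater than $A$, and has constant mean curvature in $[0,c)$. Then $g$ is a $C^\infty$ limit of smooth metrics in the $C^2$ interior of $\mathcal U(\theta,c,A)$.
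\end{lem}

\begin{proof}
The factor $\varphi=td^2\chi(d)$ preserves $H$ and adds $2nt$ to $L$. So for small $t\ne0$, both $L$ and $(u,a)\mapsto(Lu-a,\int u)$ are invertible. Restore the volume fraction by changing the metric in a ball $B\Subset\Omega$.

If $H=0$, then $\bd\Omega$ lies in a family of CMC boundaries parametrized by $H$, along which the volume has derivative $\int L^{-1}1\ne0$. Replace $\Omega$ by a member with small $H>0$, and restore the volume fraction in $B$ again. The implicit function theorem in $W^{2,q}\times\R$, with $q>n$, now gives a solution with volume fraction $\theta$ for every $C^2$-nearby metric.
\end{proof}

By Baire's theorem and elliptic regularity, it therefore suffices to show that for all $c,A>0$ the metrics satisfying the hypothesis of Lemma \ref{lem:open} are dense. We need $C^\infty$ density for Theorem \ref{thm:main}, and $C^{n-1}$ density with $\theta=\frac12$ for Theorem \ref{thm:high}.

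\subsection{Saddle Towers}
Let $e_1,\dots,e_{2\ell}\in\R^2$ be unit vectors with sum zero, listed in cyclic order with repetitions allowed. They are the sides of a convex polygon. Call them \emph{admissible} if the polygon is not a segment and, when $\ell\ge3$, is not a parallelogram with two sides of length one.

We recall Karcher's construction; see \cite{Kar}, \cite{PT} and \cite[Section 2]{CT}. By Jenkins and Serrin \cite{JS}, an admissible polygon carries a minimal graph with alternating boundary values $\pm\infty$, unique up to vertical translation. Its conjugate extends by reflection to the \emph{saddle tower}. After a rotation and scaling, this is a properly embedded minimal surface
\[
T\subset\R^2\times\R/\Z=\{(Y,z)\}
\]
of finite total curvature, conformal to a sphere with $2\ell$ punctures. It is symmetric in the planes $z=0$ and $z=\frac12$, which cut it into two discs. The vertical component $N_3$ of its normal $N$ vanishes exactly on these planes. We normalize $\int_TY|\nabla N|^2=0$. Then $T$ is determined by the $e_a$ up to $z\mapsto z+\frac12$.

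Let $n_a$ be the rotation of $e_a$ by $\pi/2$, and write $Y=Re_a+Qn_a$. A function is \emph{decaying} if, for some $c>0$, it and all its derivatives are $O(e^{-cR})$ on each end. The $a$-th end of $T$ is a graph $Q=b_a+U_a(R,z)$ with $b_a\in\R$ and $U_a$ decaying.

The following facts are essentially known (compare \cite{MR,CR,PT}). We include proofs because we need parallel ends.

\begin{prop}\label{prop:tower}
Let $T$ be a saddle tower.
\begin{itemize}
\item[(a)] Distinct ends with the same direction have distinct offsets $b_a$.
\item[(b)] Every bounded Jacobi function on $T$ has the form $\la v,N\ra$ with $v\in\R^3$.
\item[(c)] $T$ varies smoothly along any smooth path of admissible vectors.
\item[(d)] Let $h$ be a decaying normal field such that the vector $\int_Th$ is horizontal. Then there are $\xi\in\R^2$, constants $\beta_a$, and a normal field $f$ with $Lf=h$, such that $f-(\la\xi,n_a\ra R+\beta_a)n_a$ is decaying on the $a$-th end. These can be chosen to depend smoothly on parameters.
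\end{itemize}
\end{prop}

\begin{proof}
(a) The difference of the two graphs is a positive solution of a uniformly elliptic equation in divergence form on a half-cylinder. The half-cylinder is parabolic, so the difference is bounded below by its minimum on the boundary.

(b) A bounded Jacobi function extends to a smooth solution of $\Delta f+|\nabla N|^2f=0$ on the sphere. Let $T^+$ be one of the two discs. Since $N_3$ has a sign in $T^+$, every solution vanishing on $\bd T^+$ is a multiple of $N_3$. This handles the part of $f$ which is odd under the reflection.

Suppose $f$ is even. The form $*(f\,dN-N\,df)$ is closed, so it equals $dW$ for a smooth map $W$ from the sphere to $\R^3$. The function $f^*=\la W,N\ra$ satisfies
\[
df^*=-*df+\la W,dN\ra,
\]
and differentiating once more shows that $f^*$ is a Jacobi function. Since $f,N_1,N_2$ are even, the horizontal part of $W$ is constant along $\bd T^+$. Adding a constant to $W$, we can arrange that $f^*$ vanishes on $\bd T^+$, and then that $f^*\equiv0$. Now $W$ is tangent to $T$ and $*df=\la W,dN\ra$. Using $*dN=\pm N\times dN$, we get $d(W\times N)=\pm d(fN)$. So $v=fN\mp W\times N$ is constant, and $f=\la v,N\ra$.

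(c) Put the punctures at points $\zeta_a$ of the real axis. Up to a translation and the sign of $z$, the tower is parametrized by
\[
X(\zeta)=\frac1{2\pi}\sum_a\big(-e_a\log|\zeta-\zeta_a|,\ (-1)^a\arg(\zeta-\zeta_a)\big).
\]
For any real $\zeta_a$ this map is harmonic. Its Hopf differential is real on the axis and has at most simple poles at the $\zeta_a$, so it lies in a real vector space of dimension $2\ell-3$. Fix three punctures. Conformality is then a system of $2\ell-3$ equations for the others.

Suppose $(\dot\zeta_a)$ is in the kernel of the linearized system, and let $\dot X$ be the corresponding variation. Near $\zeta_a$ the field $\dot X+dX(\dot\zeta_a)$ is bounded, so $\la\dot X,N\ra$ is a bounded Jacobi function. By (b), $\dot X=v+dX(Z)$ for a constant $v$ and a vector field $Z$. The variation preserves conformality, so $Z$ is holomorphic. It tends to $-\dot\zeta_a$ at $\zeta_a$. Hence it has three zeros and vanishes identically, and so $\dot\zeta_a=0$ for all $a$.

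The implicit function theorem now gives solutions depending smoothly on the $e_a$. For admissible vectors these are Karcher's towers. Indeed, the conjugate of the image of the upper half-plane is a graph over the convex polygon by the Rad\'o--Kneser--Choquet theorem, and it has the Jenkins--Serrin boundary values.

(d) Let $f_\xi$ be a normal field equal to the normal part of $\la\xi,n_a\ra Rn_a$ far out on each end. Green's formula gives $\int_TLf_\xi=-\sum_a\la\xi,n_a\ra n_a$. The $n_a$ span $\R^2$, so there is a unique $\xi$ with $\int_T(h-Lf_\xi)=0$. On the sphere, the equation $Lf'=h-Lf_\xi$ has right hand side in $L^q$ for some $q>1$. By (b), it has a unique $W^{2,q}$ solution orthogonal to the kernel. H\"older continuity at the punctures gives the asymptotics of $f=f_\xi+f'$. The kernel has constant dimension, so this solution depends smoothly on parameters.
\end{proof}

\subsection{Min-Max Notions}
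This subsection is used only in Section \ref{sec:high}. Let $\mathcal B$ be the space of mod 2 boundaries in $M$, let $\M$ denote mass, and let $\hv=\frac12\vol(M)$. A map $\Phi$ from a finite cubical complex to $\mathcal B$ is a $p$-sweepout if $\Phi^*\bar\lambda^p\neq0$, where $\bar\lambda$ generates $H^1(\mathcal B;\Z_2)$. The width $\omega_p$ is the infimum of $\sup\M\circ\Phi$ over $\mathbf F$-continuous $p$-sweepouts. The Gromov--Guth bound states that $\omega_p\le Cp^{1/(n+1)}$; see \cite{MN}.

Let $f$ be a smooth function with $f(\hv+t)=f(\hv-t)$, and put $E(\bd\Omega)=\M(\bd\Omega)+f(\vol(\Omega))$. Write $L^E(\Pi)$ for the min-max value of $E$ over the homotopy class $\Pi$ of an $\mathbf F$-continuous map.

\begin{theorem}[Mazurowski--Zhou \cite{MZhalf}]\label{thm:minmax}
Assume $3\le n+1\le7$ and $L^E(\Pi)>0$. Then there are a varifold $V$ and a region $\Omega$ with
\[
\|V\|(M)+f(\vol(\Omega))=L^E(\Pi),\qquad \area(\bd\Omega)\le\|V\|(M),
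\]
such that $\bd\Omega$ is smooth and almost-embedded with constant mean curvature $H=-f'(\vol(\Omega))$. If $H=0$, then $\bd\Omega$ is embedded and $V$ is an integer combination of closed embedded minimal hypersurfaces.
\end{theorem}

\section{Desingularization of Minimal Clusters}\label{sec:glue}

In Sections \ref{sec:glue}--\ref{sec:proof}, the manifold $M$ has dimension three. In this section, convergence of surfaces means simultaneous convergence as varifolds, as flat chains mod 2, and in Hausdorff distance.

\begin{defn}
A \emph{cluster} consists of a finite union $\Gamma$ of disjoint smooth closed curves in $M$, called \emph{edges}, and a minimal immersion of a smooth compact surface $F$, whose components are called \emph{faces}. We require the following.
\begin{itemize}
\item The preimage of $\Gamma$ is a union of components of $\bd F$ which covers $\Gamma$, and the immersion is injective off this preimage.
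\item At each point of $\Gamma$, the inward conormals of the local branches of $F$, called \emph{wings}, are distinct and not all collinear.
\end{itemize}
The cluster is \emph{closed} if all of $\bd F$ maps to $\Gamma$. Its \emph{chambers} are the components of the complement of its image. A choice of positive weights on the faces is \emph{balanced} if the weighted sum of the conormals vanishes along $\Gamma$.
\end{defn}

\begin{lem}\label{lem:bend}
Suppose that along each wing of a cluster we are given unit fields normal to $\Gamma$ which converge smoothly to the conormal. Then there are metrics $g_j\to g$, equal to $g$ to infinite order on $\Gamma$, and clusters in $(M,g_j)$ with edges $\Gamma$ and these conormals, converging smoothly to the given cluster.
\end{lem}

\begin{proof}
The minimal surface equation determines the Taylor series of a wing along $\Gamma$ continuously from its conormal. By Borel's lemma, we can modify each wing near $\Gamma$ so that it has the new conormal and its mean curvature $H_j$ vanishes to infinite order on $\Gamma$. By the open mapping theorem, these modifications can be chosen to tend to zero in $C^\infty$. Let $r$ be the distance to $\Gamma$. For small fixed $\delta$, the functions
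\begin{equation}\label{eq:sector}
\varphi_j=-\tfrac12H_j\,d\,\chi\big(d/(\delta r)\big)
\end{equation}
are supported in disjoint sectors around the wings. They are smooth, vanish to infinite order on $\Gamma$, and tend to zero in $C^\infty$. Their sum is the required conformal factor.
\end{proof}

\subsection{Inserting Saddle Towers}

\begin{prop}\label{prop:glue}
Consider a cluster with nondegenerate faces and balanced integer weights. Assume that either
\begin{itemize}
\item[(a)] all weights are one and there are four wings at each point of $\Gamma$; or
\item[(b)] the faces are two-sided, those meeting $\Gamma$ have weight at least two, the others have weight one, and the total weight around each edge is even.
\end{itemize}
Then there are metrics $g_j\to g$, equal to $g$ outside a given neighborhood of $\Gamma$, and compact immersed $g_j$-minimal surfaces $S_j$ converging to the weighted cluster. For some small $\rho>0$, the surface $S_j$ is embedded and has no boundary within distance $\rho$ of $\Gamma$. Beyond distance $\rho/2$, it consists of $m$ graphs over each face of weight $m$, and these converge smoothly to the face.
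\end{prop}

\begin{proof}
{\bf Step 1:} We set up a class of approximate solutions. Let $s$ be arclength on an edge, and let $y\in\R^2$ be Fermi coordinates for a parallel normal frame. Listing each conormal as often as its weight gives admissible vectors $e_a(s)$, and hence a smooth family of towers $T_s$. After one circuit of the edge, $T_s$ returns to itself up to the holonomy of the frame and a vertical translation by some $z_0\in\{0,\frac12\}$. All objects below are periodic in this sense.

Take $m$ copies of each face of weight $m$, and call them \emph{sheets}. Match the sheets along each wing with the corresponding ends of $T_s$. In case (b), a unit normal of the face orders these ends consistently.

A \emph{family} consists of the following data, depending smoothly on $\tau\in[0,\tau_0)$.
\begin{itemize}
\item Metrics $g(\tau)$ with $g(0)=g$. They equal $g$ to infinite order on $\Gamma$, and equal $g$ outside the given neighborhood.
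\item For each sheet, a graph $u(\tau)$ over its face with $u(0)=0$. Graphs are taken along a transverse line field which is spanned by $n_a$ near $\Gamma$. Thus near $\Gamma$ the sheet is
\[
y=re_a(s)+w_a(\tau,r,s)n_a(s),\qquad 0\le r\le2r_0,
\]
where $w_a(0,r,s)=O(r^2)$.
\item A positive function $\omega(\tau,s)$ on $\Gamma$.
\item Surfaces $T(\tau,s)$ in $\R^2\times\R/\Z$, where $T(0,s)$ is $T_s$ scaled horizontally by $1/\omega(0,s)$. For $R_0\le R\le2r_0/\tau$, their ends are the graphs
\begin{equation}\label{eq:match}
Q=\tau^{-1}w_a(\tau,\tau R,s)+U_a(\tau,R,s,z).
\end{equation}
Here $U_a$ is decaying, with all derivatives in all variables, and vanishes for $\tau R\ge r_0$.
\end{itemize}
The first term in \eqref{eq:match} is smooth at $\tau=0$. The support condition on $U_a$ can always be imposed by a cutoff in $\tau R$, which does not change Taylor series in $\tau$.

Let $\phi$ be a primitive of $\omega$ in $s$. For $\tau>0$ and $\vartheta\in\R/\Z$, define over the universal cover of the edge
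\[
S_{\tau,\vartheta}=\{(y,s):(y/\tau,\ \phi(\tau,s)/\tau+\vartheta)\in T(\tau,s)\}.
\]
For $r\ge r_0$ this surface agrees with the sheets. If $T(\tau,s)$ is locally the zero set of $G(\tau,s,Y,z)$, then $\tau$ times the mean curvature of $S_{\tau,\vartheta}$ is
\[
\HH=\frac1{\sqrt{\det g}}D_i\Big(\sqrt{\det g}\ \frac{g^{il}D_lG}{|DG|_g}\Big),\qquad D=(\bd_{Y_1},\ \bd_{Y_2},\ \omega\bd_z+\tau\bd_s),
\]
where the coefficients of $g(\tau)$ are evaluated at $(\tau Y,s)$. So $\HH$ is a function on $T(\tau,s)$ which is smooth up to $\tau=0$. At $\tau=0$ it is the mean curvature in the flat metric $dY^2+\omega^{-2}dz^2$. In this metric $T(0,s)$ is homothetic to $T_s$, so $\HH=O(\tau)$.

Let $H^{\rm out}$ be the mean curvature of the sheets in $g(\tau)$. By \eqref{eq:match}, on each end we have
\begin{equation}\label{eq:ends}
\HH=\tau H^{\rm out}(\tau,\tau R,s)+(\text{a decaying function}).
\end{equation}

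\smallskip
{\bf Step 2:} We derive a conservation law. Let $\nu^s=ds(\nu)$, where $\nu$ is the unit normal of $S_{\tau,\vartheta}$, and set
\[
J(\tau,s)=\int_{T(\tau,s)}\nu^s\sqrt{\det g}\ dY_1\wedge dY_2.
\]
The form $dY_1\wedge dY_2$ is decaying on the ends, so $J$ is smooth up to $\tau=0$, and
\begin{equation}\label{eq:J0}
J(0,s)=\omega(0,s)^{-2}\int_{T_s}N_3^2>0.
\end{equation}
We claim that
\begin{equation}\label{eq:law}
\int_{T(\tau,s)}\HH\sqrt{\det g}\ dY_1\wedge dY_2=\tau\,\bd_sJ.
\end{equation}
Let $\psi(s)$ have compact support, and let $V$ be the normal speed of $S_{\tau,\vartheta}$ with respect to $\vartheta$. It vanishes for $r\ge r_0$. Since $\int_{S_{\tau,\vartheta}}\psi$ is periodic in $\vartheta$, the first variation formula gives
\[
\int_0^1\int_{S_{\tau,\vartheta}}(\psi H+\psi'\nu^s)\,V\,dA\,d\vartheta=0.
\]
The domain of integration is the three-manifold $\bigcup_sT(\tau,s)\times\{s\}$. On it, $V\,dA\,d\vartheta$ is the pullback of the volume form, namely $\pm\tau^2\sqrt{\det g}\,dY_1\wedge dY_2\wedge ds$. This proves \eqref{eq:law}.

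\smallskip
{\bf Step 3:} Fix a constant $\lambda$ near one for each edge. We show that for every $j\ge1$ there is a family with
\begin{equation}\label{eq:order}
H^{\rm out}=O(\tau^j),\qquad\HH=O(\tau^j),\qquad J=\lambda+O(\tau^j),
\end{equation}
in the sense of Taylor series at $\tau=0$. A subscript $j$ will denote the coefficient of $\tau^j$.

For $j=1$, determine $\omega$ from \eqref{eq:J0} and $J=\lambda$, and take $g(\tau)=g$. Let $u$ be $\tau$ times an extension of the offsets of $T(0,s)$ to the sheets. Define the ends by \eqref{eq:match}, using the decaying parts of the ends of $T(0,s)$, and join them to its compact part by a cutoff.

Assume \eqref{eq:order} holds for some $j$. By nondegeneracy, we can solve $Lv=-H^{\rm out}_j$ on each sheet with $v=0$ on its boundary. Add $\tau^jv$ to $u$, and add $\tau^{j-1}v(\tau R,s)$ to the ends, cut off for bounded $R$. The latter term is $O(\tau^j)$ because $v$ vanishes on $\Gamma$. So \eqref{eq:order} is preserved, and now $H^{\rm out}=O(\tau^{j+1})$.

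By \eqref{eq:ends}, $\HH_j$ is decaying. By \eqref{eq:law} and \eqref{eq:order}, we have $\int_{T(0,s)}\HH_jN_3=0$. Proposition \ref{prop:tower}(d) therefore gives a normal field $f$ with $Lf=-\HH_jN$, asymptotic to $(\la\xi,n_a\ra R+\beta_a)n_a$. Moving $T(\tau,s)$ by $\tau^jf+O(\tau^{j+1})$ makes $\HH=O(\tau^{j+1})$.

We may also multiply $\omega$ by $1+\tau^j\delta(s)$, and add to $f$ the normal part of the horizontal dilation field $-\delta(s)Y$. This does not affect $\HH_j$ or $\xi$. It changes the $\beta_a$, and by \eqref{eq:J0} it changes $J_j$ by $-2\lambda\delta$. We choose $\delta$ so that $J_j=0$ after the motion. These equations for $(f,\delta)$ are linear and contain no $s$-derivatives, so local solutions can be patched to periodic ones.

It remains to realize this motion within the class of families. As in Lemma \ref{lem:bend}, choose $v'$ on each face, supported near $\Gamma$, such that on $\Gamma$ we have $v'=0$ and $\bd_rv'=\la\xi,n_a\ra$, and $Lv'$ vanishes to infinite order. The same $v'$ serves for all sheets over a face. Formula \eqref{eq:sector} gives a smooth function $\varphi$, vanishing to infinite order on $\Gamma$, with $2\bd_\nu\varphi=-Lv'$ on the faces. Choose also $v''$ on each sheet with value $\beta_a$ on $\Gamma$. Replace
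\[
u\ \text{ by }\ u+\tau^jv'+\tau^{j+1}v'',\qquad g(\tau)\ \text{ by }\ e^{2\tau^j\varphi}g(\tau).
\]
This preserves $H^{\rm out}=O(\tau^{j+1})$. The change of metric does not affect the Taylor series of $\HH$ or $J$. The first term of \eqref{eq:match} changes by $\tau^j(\la\xi,n_a\ra R+\beta_a)+O(\tau^{j+1})$, and we put the decaying remainder of $\tau^jf$ into $U_a$. This proves \eqref{eq:order} for $j+1$. All choices can be made smoothly in the constants $\lambda$.

\smallskip
{\bf Step 4:} We pass to exact solutions. Fix a large $j$. By \eqref{eq:J0}, the map sending the constants $\lambda$ to the integrals of $\omega$ over the edges is a local diffeomorphism at $\tau=0$. So for every small $\tau$ we can choose them so that $\tau^{-1}\int\omega\,ds\in z_0+\Z$ on each edge. Then $S_{\tau,0}$ closes up, and together with the sheets it forms a compact immersed surface $S_\tau$. By \eqref{eq:ends} and \eqref{eq:order}, its mean curvature is $O(\tau^{j-1-k})$ in $C^k$ for each $k$.

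Two sheets along the same wing differ by $\tau(b+O(r)+O(\tau))$, where $b\ne0$ by Proposition \ref{prop:tower}(a). The coefficient of $\tau$ in $u$ does not depend on $j\ge2$. Hence there is $\rho>0$, independent of $j$, with the following property. After rescaling by $\tau^{-1}$ about points within $2\rho$ of $\Gamma$, the surfaces $S_\tau$ subconverge smoothly with multiplicity one to a tower or to distinct parallel planes. So $S_\tau$ is embedded there, with normal injectivity radius at least $c\tau$.

Decrease $\rho$ so that the faces with $\{r<\rho/4\}$ removed are still nondegenerate. On these, the implicit function theorem gives $g(\tau)$-minimal graphs within $O(\tau^j)$ of the sheets in every $C^k$. Join them to $S_\tau$ by a cutoff in $\rho/4\le r\le\rho/3$, where $U_a$ is exponentially small. The remaining mean curvature obeys the same bounds and is supported in the embedded part. Remove it by (P1), with cutoff $\chi(d/(c\tau))$. The conformal factor is $O(\tau^{j-k})$ in $C^k$.

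The area within distance $r$ of $\Gamma$ is $O(r+\tau)$, so these surfaces converge to the weighted cluster as $\tau\to0$. We conclude by letting $j\to\infty$ and choosing $\tau=\tau_j$ small enough.
\end{proof}

\subsection{Embedded Approximations}
The sheets over an unstable face may cross. We remove the crossings one pair of sheets at a time, so triple points cause no difficulty.

\begin{lem}\label{lem:cross}
Let $S$ be a closed immersed minimal surface in $(M,g)$. Suppose that $S$ contains disjoint compact subsurfaces $P_1,\dots,P_m$, each embedded and without closed components. Suppose also that all self-intersections of $S$ occur between interior points of different $P_i$. Then $S$ is a limit of closed embedded $g_j$-minimal surfaces with $g_j\to g$.
\end{lem}

\begin{proof}
We argue by induction on $m$, the case $m=1$ being trivial. By unique continuation, the self-intersections are nowhere dense in $S$. So by (P2) we may assume that each $P_i$ is nondegenerate. Note that $P_i$ may be replaced by any minimal surface which is smoothly close to it near $\bd P_i$: we interpolate in a collar of $\bd P_i$ and use (P1).

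We first make $P_1$ transverse to $P_2$. For each interior point $x\in P_1$, some Jacobi field on $P_1$ is nonzero at $x$. Otherwise the Dirichlet Green function with pole $x$ would have zero Cauchy data, contradicting unique continuation. Varying the boundary values therefore gives a finite dimensional family of minimal surfaces near $P_1$ whose evaluation map is a submersion near $P_1\cap P_2$. By Sard's theorem, members arbitrarily close to $P_1$ are transverse to $P_2$.

Now $P_1\cup P_2$ is a cluster with balanced unit weights. Make its faces nondegenerate by (P2). Proposition \ref{prop:glue}(a) replaces it by an embedded surface $P_{12}$ without closed components, which is minimal for a nearby metric. The surfaces $P_3,\dots,P_m$ persist in this metric, and the metric is unchanged near the rest of $S$. After interpolating in the collars, we obtain a surface satisfying the hypotheses with $P_{12},P_3,\dots,P_m$. Induction and a diagonal argument complete the proof.
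\end{proof}

\begin{defn}
A closed cluster is \emph{resolvable} if the following holds for every union $\Omega$ of chambers. There are metrics $g_j\to g$ and regions $\Omega_j\to\Omega$ in $L^1$, with embedded $g_j$-minimal boundaries, such that $\bd\Omega_j$ eventually lies in any given neighborhood of the cluster. If $\Gamma\neq\emptyset$, we also require that $\area(\bd\Omega_j)\to\infty$.
\end{defn}

\begin{prop}\label{prop:resolve}\leavevmode
\begin{itemize}
\item[(a)] The sum of two closed embedded minimal surfaces with no common component is a limit of closed embedded $g_j$-minimal surfaces with $g_j\to g$.
\item[(b)] A closed cluster with two-sided faces and balanced real weights is resolvable.
\end{itemize}
\end{prop}

\begin{proof}
For (a), remove from each component a small disc disjoint from the other surface, and apply Lemma \ref{lem:cross} to the two remaining pieces.

For (b), call a face \emph{odd} if it has $\Omega$ on exactly one side. Of the faces not meeting $\Gamma$, keep the odd ones with weight one and discard the rest. Give the other faces large integer weights, nearly proportional to the given ones, which are odd exactly on the odd faces. The total weight around each edge is then even.

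Rotate each conormal $e_a$ by the angle $\la\xi,n_a\ra$, where $\xi$ is normal to $\Gamma$. Since the $n_a$ span the normal plane, the implicit function theorem gives a small smooth field $\xi$ for which the integer weights are balanced. Now apply Lemma \ref{lem:bend}, (P2), Proposition \ref{prop:glue}(b), and Lemma \ref{lem:cross}, in that order. In the last step the $P_i$ are the graphs beyond distance $\rho/2$ over the faces meeting $\Gamma$. The resulting embedded surfaces are close to $\bd\Omega$ as mod 2 cycles, so they bound regions close to $\Omega$. Letting the integer weights tend to infinity proves (b).
\end{proof}

We will use this through the following special case.

\begin{lem}\label{lem:refract}
Let $\Sigma$ be a closed, two-sided, embedded minimal surface, and let $D\subset\Sigma$ be a smooth region. Let $e$ be the unit normal of $\gamma=\bd D$ in $\Sigma$ pointing into $D$. Let $F_\pm$ be two-sided minimal surfaces with boundary $\gamma$ and inward conormals $\eta_\pm$, some of whose components may lie in $\Sigma$. Assume that $\Sigma\cup F_+\cup F_-$ is a cluster with edges $\gamma$, that $\eta_+$ is transverse to $\Sigma$, and that
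\begin{equation}\label{eq:snell}
\la\eta_++\kappa\eta_-,e\ra=\sigma
\end{equation}
for constants $\kappa>0$ and $\sigma$. Then this cluster is resolvable.
\end{lem}

\begin{proof}
For large $\Lambda$, give $D$, $\Sigma\setminus D$, $F_+$ and $F_-$ the weights $\Lambda-\sigma$, $\Lambda$, $1$ and $\kappa$, adding weights where these overlap. Rotate the conormal of $D$ by $\beta/\Lambda$, and rotate $\eta_+$ by $\beta'$. At $1/\Lambda=0$, the balancing equation becomes
\[
\beta\nu_\Sigma+\eta_+(\beta')+\kappa\eta_--\sigma e=0.
\]
By \eqref{eq:snell}, this has a solution with $\beta'=0$. The solution is nondegenerate because $\eta_+$ is transverse to $\Sigma$. So rotations of size $O(1/\Lambda)$ balance the weights. Apply Lemma \ref{lem:bend} and Proposition \ref{prop:resolve}(b), and let $\Lambda\to\infty$.
\end{proof}

\section{Limits of Minimal Boundaries}\label{sec:limits}

\subsection{Generic Metrics}
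To a closed surface we associate its area in $[0,\infty]$, its normalized varifold, its flat cycle mod 2, and its support. These data form a point of a separable metric space $\mathcal X$. A generic metric $g$ has the following properties.
\begin{itemize}
\item[(G1)] Every closed embedded minimal surface is nondegenerate.
\item[(G2)] Distinct connected closed embedded minimal surfaces are transverse.
\item[(G3)] There are connected closed embedded minimal surfaces $S_1,S_2,\dots$, possibly with repetitions, such that the unit mass varifolds $V_q$ proportional to $|S_1|+\dots+|S_q|$ \emph{equidistribute}. This means that for every continuous symmetric 2-tensor $h$,
\[
\int\tr_Ph\ dV_q(x,P)\to\frac2{3\vol(M)}\int_M\tr h.
\]
\item[(G4)] Every limit in $\mathcal X$ of closed embedded $g_j$-minimal surfaces with $g_j\to g$ is also a limit of closed embedded $g$-minimal surfaces.
\end{itemize}
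Properties (G1) and (G2) are due to White \cite{Wb,Wt}. The second also follows from the first and the transversality argument in Lemma \ref{lem:cross}, applied to countably many pairs. Property (G3) is the main theorem of \cite{MNS}.

For (G4), let $O$ range over a countable base of $\mathcal X$. Let $\mathcal U_O$ be the open set of metrics having a nondegenerate closed embedded minimal surface in $O$. A generic metric lies on none of the nowhere dense sets $\bd\mathcal U_O$. If $O$ contains a limit as in (G4), then $g\in\overline{\mathcal U_O}$ by (P2), and hence $g\in\mathcal U_O$.

For the rest of this section and the next, fix a metric $g$ satisfying (G1)--(G4).

\begin{defn}
Let $\A$ be the $L^1$ closure of the set of regions with embedded $g$-minimal boundary.
\end{defn}

By (G4), every union of chambers of a resolvable cluster belongs to $\A$. By (G2), the union of two embedded minimal boundaries is a cluster with balanced unit weights. So Proposition \ref{prop:resolve}(b) gives the following.

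\begin{lem}\label{lem:boole}
The class $\A$ is closed under complements, finite unions and finite intersections.
\end{lem}

We say that two surfaces \emph{cross} at a point if they intersect transversally there.

\begin{lem}\label{lem:walls}
There are embedded minimal boundaries $\Sigma_j$ whose normalized varifolds equidistribute and whose areas tend to infinity. If a closed embedded minimal surface $S$ meets an open set $O$, then $\Sigma_j$ crosses $S$ in $O$ for all large $j$.
\end{lem}

\begin{proof}
Let $\psi\ge0$ be a bump function supported in a small ball in $O$ centered on $S$. Let $d$ be a signed distance to $S$ in this ball. For a varifold $V$, put
\[
I(V)=\int_{\{d>0\}}\dv_P(\psi\nabla d)\,dV(x,P).
\]
For a closed embedded minimal surface $S'$, the divergence theorem gives $I(|S'|)\le0$, with strict inequality exactly when $S'$ crosses $S$ in $\{\psi>0\}$.

The integrand, extended by zero, is bounded. Since $S$ is minimal, it is continuous except at planes over $S$ which are not tangent to $S$. So $I$ is continuous at every varifold giving no mass to those planes. In particular, along any equidistributing sequence,
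\[
I\to-\frac2{3\vol(M)}\int_S\psi<0.
\]
Thus the second assertion follows from the first. It also follows that each $S_i$ in (G3) is crossed by another.

Fix $q$. Choose a finite set $\mathcal S$ of distinct surfaces from (G3), containing $S_1,\dots,S_q$, each of which is crossed by another member. We claim that every sum $\sum_{S\in\mathcal S}m_SS$ with integers $m_S\ge1$ is a limit of closed embedded minimal surfaces, both as a varifold and mod 2.

Add the distinct members one at a time, using Proposition \ref{prop:resolve}(a) and (G4). Then add the further copies in the same way. For this we must check that $S\in\mathcal S$ is not a component of the surfaces approximating the current sum. That sum has $I<0$ for a suitable $\psi$. So the approximating surfaces eventually cross $S$, and being embedded they cannot contain it. This proves the claim.

Apply the claim to $2m(S_1+\dots+S_q)+2\sum_{S\in\mathcal S}S$. This cycle vanishes mod 2, so the approximating surfaces are boundaries. Let $m\to\infty$ and then $q\to\infty$.
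\end{proof}

\subsection{A Refraction Problem}
Let $\Sigma$ be an embedded minimal boundary dividing $M$ into regions $Z_\pm$, and let $\mu$ be its normalized area measure. A \emph{configuration} is a triple $C=(D,\Omega_+,\Omega_-)$ of sets of finite perimeter, with $D\subset\Sigma$ and $\Omega_\pm\subset Z_\pm$. Its \emph{films} $F_\pm=\bd\Omega_\pm-D$ have boundary $\bd D$ and mass
\[
\M(F_\pm)=\operatorname{Per}(\Omega_\pm;Z_\pm)+\int_\Sigma|\tr1_{\Omega_\pm}-1_D|,
\]
where the trace is taken from $Z_\pm$. Fix $\theta,\kappa\in(0,1)$ and $0<K\le\frac14(1-\kappa)\area(\Sigma)$, and define
\[
\mathcal E(C)=\M(F_+)+\kappa\M(F_-)+K(\mu(D)-\theta)^2.
\]

\begin{prop}\label{prop:snell}
The functional $\mathcal E$ has a minimizer satisfying the hypotheses of Lemma \ref{lem:refract}. For this minimizer, $\Omega_+\cup\Omega_-\in\A$.
\end{prop}

\begin{proof}
{\bf Step 1:} We regularize the problem. For $\eps>0$, the direct method gives a minimizer of $\mathcal E+\eps\operatorname{Length}(\bd D)$. Changing $D$ on a set of area $a$ changes $\mathcal E$ by at most $3a$. So $\gamma=\bd D$ is a closed embedded $C^{1,1}$ curve, with geodesic curvature $|k_\gamma|\le3/\eps$.

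Each film minimizes area in $\overline{Z}_\pm$ with boundary $\gamma$. We recall why it is regular. Away from $\gamma$, it is $C^{1,1}$ by the theory of the obstacle problem \cite[Theorem 1.3]{HI}. Since $\Sigma$ is minimal, the film is in fact a smooth minimal surface there. By the maximum principle, each of its components either lies in $\Sigma$ or has interior disjoint from $\Sigma$.

A tangent cone at a point of $\gamma$ lies in a half-space and is bounded by a line. Its link is a half great circle, possibly together with the equator, and the latter configuration is not minimizing. So the density is $\frac12$, and the film is $C^{1,\alpha}$ up to $\gamma$ by Allard's boundary theorem \cite{All,Bou}. The same theorem shows that if the curves converge with a uniform lower bound on their normal injectivity radii, then the films subconverge in $C^1$ near the boundary.

Varying along vector fields tangent to $\Sigma$ gives
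\begin{equation}\label{eq:EL}
\eps k_\gamma+\la\eta_++\kappa\eta_-,e\ra=\sigma,\qquad\sigma=\frac{2K(\theta-\mu(D))}{\area(\Sigma)},\qquad|\sigma|\le\frac{1-\kappa}2.
\end{equation}
Alternating this equation with the Schauder estimates shows that $\gamma$ and the films are smooth.

\smallskip
{\bf Step 2:} We claim that the normal injectivity radius $\rho_\eps$ of $\gamma$ in $\Sigma$ is bounded below as $\eps\to0$. Suppose that $\rho_\eps\to0$ along a sequence. Either $|k_\gamma|\ge(1-o(1))/\rho_\eps$ at some point, or some geodesic of length $2\rho_\eps$ meets $\gamma$ orthogonally at both ends. Rescale by $1/\rho_\eps$ about this point, or about an end of this geodesic. We will reach a contradiction by showing that the rescaled curves converge locally in $C^2$ to a single line.

The rescaled coefficient of length is $\eps'=\eps/\rho_\eps$, and we may assume that $\eps'\to\eps_\infty\in[0,\infty]$. The rescaled curves have bounded curvature, and subconverge in $C^1$ with multiplicity one. If $\eps_\infty=\infty$, the limit of $D$ locally minimizes perimeter in $\R^2$, so it is a half-plane. Since $|k_\gamma|\le3/\eps'\to0$, we are done in this case.

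Assume $\eps_\infty<\infty$. By the usual cut-and-paste argument, the limit configuration $C$ in $\R^3$ is a local minimizer of
\[
\mathcal E_\infty=\M(F_+)+\kappa\M(F_-)+\eps_\infty\operatorname{Length}(\gamma)-\sigma\area(D),
\]
where now $\Sigma$ is a horizontal plane. It satisfies \eqref{eq:EL} with $\eps_\infty$ in place of $\eps$. By comparison, each term is $O(R^2)$ in $B_R$.

We classify $C$ by an argument of Savin and Valdinoci \cite{SV}. Fix a horizontal vector $v$. Let $\psi_R$ be the logarithmic cutoff equal to one on $B_{\sqrt R}$ and zero outside $B_R$. Let $C^\pm$ be the images of $C$ under $x\mapsto x\pm\psi_R(x)v$. The first order terms cancel in the sum of the energies, so the growth bound gives
\[
\mathcal E_\infty(C^+)+\mathcal E_\infty(C^-)\le2\mathcal E_\infty(C)+O(1/\log R)\qquad\text{in }B_{2R}.
\]
Taking unions and intersections componentwise, we also have
\[
\mathcal E_\infty(C\cup C^+)+\mathcal E_\infty(C\cap C^+)\le\mathcal E_\infty(C)+\mathcal E_\infty(C^+).
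\]
Minimality of $C$ now yields $\mathcal E_\infty(C\cup C^+)\le\mathcal E_\infty(C)+o(1)$. Letting $R\to\infty$, we see that $\Omega_\pm\cup(\Omega_\pm+v)$ locally minimizes perimeter in the open half-space.

Consequently no film crosses a horizontal translate of itself in the open half-space. So its tangent planes at points of the same nonzero height are parallel. Its Gauss curvature therefore vanishes, and its components off $\Sigma$ are planar.

Consider a component of $\gamma$. If both adjacent films lie in $\Sigma$, then $\eps_\infty k_\gamma=\sigma\pm1\pm\kappa\ne0$. The component is then a circle, and its radius is a strict local maximum of the energy among concentric circles. This is impossible. So one of the films is a half-plane, and the component is a line.

Thus $\gamma$ is a union of parallel lines, and \eqref{eq:EL} gives
\begin{equation}\label{eq:transverse}
|\la\eta_+,e\ra|\le\kappa+|\sigma|<1.
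\end{equation}
Each line therefore bounds a half-plane of $F_+$ transverse to $\Sigma$, and these half-planes are parallel. Two adjacent ones would bound a slab, which does not minimize perimeter in large balls. Hence $\gamma$ is a single line.

\smallskip
{\bf Step 3:} We upgrade the convergence to $C^2$. If $\eps_\infty>0$, this follows from \eqref{eq:EL} and the convergence of the conormals. Suppose $\eps_\infty=0$.

Use rescaled Fermi coordinates for $\Sigma$. Let $e$, $\eta_\pm$ and the unit tangent $\mathbf t$ of the line be those of the limit, and let $\mathbf n$ be a unit vector normal to $\eta_-$ and $\mathbf t$. Near the base point, the films along the sequence are parametrized over a half-disc $B^+\subset\{(r,s):r\ge0\}$ by
\[
r\eta_++s\mathbf t+ue,\qquad r\eta_-+s\mathbf t+ue+v\mathbf n,\qquad\text{with }v(0,s)=0.
\]
Here $w=(u,v)$ is smooth and tends to zero in $C^1$. It is a critical point of a functional
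\[
\int_{B^+}\mathcal F(r,s,w,\nabla w)+\eps'\int_{\{r=0\}}\mathcal G(s,u,u_s),
\]
where the term $-\sigma\area(D)$ is included in $\mathcal F$ by the divergence theorem. The integrands converge smoothly to functions of the gradients alone. The limits have no linear terms, by \eqref{eq:EL}, and their quadratic terms are
\[
\tfrac12\big(1-\la\eta_+,e\ra^2\big)|\nabla u|^2+\tfrac\kappa2\big|\nabla(v+\la e,\mathbf n\ra u)\big|^2\qquad\text{and}\qquad\tfrac12u_s^2.
\]
By \eqref{eq:transverse}, these are positive definite.

Write the weak Euler--Lagrange system as the constant coefficient system for these quadratic forms plus remainders. Put
\[
m(\rho)=\|w\|_{H^4(B^+_\rho)}+\sqrt{\eps'}\,\|u(0,\cdot)\|_{H^4(-\rho,\rho)}.
\]
Since $w\to0$ in $C^1$, the Moser composition estimates bound the $H^3$ norm of the interior remainder on $B^+_\rho$ by $o(1)(m(\rho)+1)$. The same bound holds for $\sqrt{\eps'}$ times the $H^3$ norm of the remainder coming from $\mathcal G$.

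Differentiate three times in $s$, and test with $\bd_s^3w$ times the square of a cutoff. The leading boundary term has the favorable sign. Recover the $r$-derivatives from the interior equations, and interpolate the lower order terms. For $\rho<\rho'$ in a fixed interval of radii, we obtain
\[
m(\rho)\le\tfrac12m(\rho')+C_0(\rho'-\rho)^{-C_0},
\]
with $C_0$ independent of $\eps'\le1$. The standard iteration lemma now bounds $m$ on a smaller half-disc. So $u(0,\cdot)$ is bounded in $H^{7/2}$, and hence tends to zero in $C^2$. This proves the claim in Step 2.

\smallskip
{\bf Step 4:} Let $\eps\to0$. The curves have bounded length and a uniform lower bound on their normal injectivity radii. So the configurations subconverge to a minimizer of $\mathcal E$ with $C^{1,1}$ curve and $C^{1,\alpha}$ films. It satisfies \eqref{eq:snell}, and hence \eqref{eq:transverse}. Near each point of $\gamma$ it solves the strongly elliptic system of Step 3 with $\eps'=0$, so it is smooth by Schauder theory. By the Hopf lemma, each component of a film not contained in $\Sigma$ is transverse to $\Sigma$ along its boundary. Thus the hypotheses of Lemma \ref{lem:refract} hold.
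\end{proof}

\subsection{Isoperimetric Regions}
Recall that isoperimetric regions in a closed three-manifold exist for every volume and have smooth boundary; see \cite{Mor}.

\begin{prop}\label{prop:iso}
For every $\theta\in(0,1)$, some isoperimetric region of volume $\theta\vol(M)$ belongs to $\A$.
\end{prop}

\begin{proof}
Let $\Sigma_j$ be given by Lemma \ref{lem:walls}. Their normalized area measures $\mu_j$ converge to the normalized volume. Let $G_0$ be an isoperimetric region of volume $\theta\vol(M)$, and choose $G_j\to G_0$ smoothly with $\bd G_j$ transverse to $\Sigma_j$. Then $\mu_j(G_j)\to\theta$. Choose $\kappa_j\to1$ and $K_j\to\infty$ so slowly that Proposition \ref{prop:snell} applies and $K_j(\mu_j(G_j)-\theta)^2\to0$.

Let $(D_j,\Omega_{j,+},\Omega_{j,-})$ be the resulting minimizers, and let $\Omega_j=\Omega_{j,+}\cup\Omega_{j,-}\in\A$. The boundary of $\Omega_j$ is the mod 2 sum of the two films. Comparing with the configuration cut out by $G_j$, and using $\area(\Sigma_j)\to\infty$, we find
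\[
\limsup_j\operatorname{Per}(\Omega_j)\le\operatorname{Per}(G_0),\qquad\mu_j(D_j)\to\theta,\qquad\int\tr1_{\Omega_j}\,d\mu_j\to\theta.
\]
Here the trace is taken from $Z_+$. Passing to a subsequence, $\Omega_j\to G\in\A$ with $\operatorname{Per}(G)\le\operatorname{Per}(G_0)$. It remains to show that $\vol(G)=\theta\vol(M)$.

Fix a small $r>0$. For large $j$, every ball of radius $r$ has $\mu_j$-measure at most $Cr^3$. The monotonicity formula then gives $\mu_j(B_\rho)\le Cr\rho^2$ for all $\rho\le r$. The trace inequality of Meyers and Ziemer \cite{MeZ} says that a measure on $\R^3$ with $\mu(B_\rho)\le b\rho^2$ satisfies $\int|f|\,d\mu\le Cb\int|Df|$ for compactly supported $f\in BV$. With a partition of unity at scale $r$, it yields
\[
\int|\tr f|\,d\mu_j\le C\Big(r\int_M|Df|+\int_M|f|\Big),
\]
where $C$ does not depend on $r$ or $j$. Apply this to $f=1_{\Omega_j}-\psi$ with $\psi$ smooth. Letting $j\to\infty$ and then $r\to0$, we obtain
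\[
\Big|\theta-\frac1{\vol(M)}\int_M\psi\Big|\le C\int_M|1_G-\psi|.
\]
Finally let $\psi\to1_G$ in $L^1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Proposition \ref{prop:iso} gives minimal boundaries with nearly the right volume. They may become dense in $M$, leaving no room to correct the volume by a small change of metric. We now find such boundaries avoiding a fixed ball.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ satisfy (G1)--(G4), and put $v=\theta\vol(M)$. Let $G\in\A$ be the isoperimetric region of volume $v$ from Proposition \ref{prop:iso}. Choose open balls $B_1\subset G$ and $B_2\subset M\setminus G$.

\smallskip
{\bf Step 1:} We construct a continuous family in $\A$. Take $\Sigma=\Sigma_i$ and $\bd E_0=\Sigma_j$ from Lemma \ref{lem:walls}, with $i$ large and $j$ much larger. These surfaces cross in both $B_1$ and $B_2$. Each component of $\Sigma$ is crossed by $\bd E_0$, so they have no common component. Hence they meet transversally along a curve $\gamma_0$.

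Choose a vector field $X$ which is tangent to $\Sigma$ and transverse to $\bd E_0$. Consider small continuous functions $u$ on $\bd E_0$ which are $C^{2,\alpha}$ up to $\gamma_0$ from each side. Flowing each point $x$ along $X$ for time $u(x)$ gives two films $F_\pm$ with a common boundary on $\Sigma$. Consider the map
\[
u\mapsto\big(H_{F_\pm},\ \la\eta_++\eta_-,e\ra\big),
\]
with values in $C^{0,\alpha}\times C^{1,\alpha}$. In terms of $w=u\la X,\nu\ra$, its linearization at zero is
\[
w\mapsto\big(Lw,\ \la\nu,e\ra(\bd_{\eta_+}w+\bd_{\eta_-}w)\big).
\]
Here $\la\nu,e\ra\ne0$ by transversality. So this is the problem of solving $Lw=f$ with a prescribed jump in the derivative across $\gamma_0$. It is uniquely solvable by (G1).

The implicit function theorem gives a continuous family of regions $E_t$, for small $t$, bounded by minimal films satisfying \eqref{eq:snell} with $\kappa=1$ and $\sigma=t$. These are smooth up to their common boundary $\gamma_t$, as in Step 4 of Proposition \ref{prop:snell}. By Lemma \ref{lem:refract}, the cluster $\Sigma\cup\bd E_t$ is resolvable. In particular, $E_t\in\A$.

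\smallskip
{\bf Step 2:} We make the family pass through the volume $v$. Fix a small $t_1>0$ such that $\gamma_{t_1}$ meets $B_1$ and $B_2$. The surface $\bd E_{t_1}$ has a crease at every point of $\gamma_{t_1}$, whereas $\bd E_0$ is smooth. So the symmetric difference $P=E_{t_1}\triangle E_0$ has positive volume in both balls. Hence
\[
\vol(G\setminus P)<v<\vol(G\cup P).
\]
By Lemma \ref{lem:boole}, the set $W_0=(G\setminus P)\triangle E_0$ belongs to $\A$. It satisfies $E_0\triangle W_0=G\setminus P$ and $E_{t_1}\triangle W_0=G\cup P$. Choose a region $W$ with embedded minimal boundary so close to $W_0$ that
\[
\vol(E_0\triangle W)<v<\vol(E_{t_1}\triangle W).
\]
By continuity, $\vol(E_{t_*}\triangle W)=v$ for some $t_*\in(0,t_1)$.

\smallskip
{\bf Step 3:} We desingularize and correct the volume. Fix a closed ball $B$ disjoint from $\Sigma\cup\bd E_{t_*}\cup\bd W$. By resolvability and (G4), there are regions $E^j\to E_{t_*}$ whose boundaries are embedded, $g$-minimal and disjoint from $B$, with areas tending to infinity.

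Delete from both $\bd E^j$ and $\bd W$ their common components, and apply Proposition \ref{prop:resolve}(a) and (G4). We obtain regions $\Omega_j\to E_{t_*}\triangle W$ with embedded $g$-minimal boundaries such that
\[
\bd\Omega_j\cap B=\emptyset,\qquad\vol(\Omega_j)\to v,\qquad\area(\bd\Omega_j)\to\infty.
\]
Fix a bump function $\psi\ge0$ in $B$, and let $g_j=(1+a_j\psi)^{2/3}g$. The surface $\bd\Omega_j$ is still minimal for $g_j$. The quantity $\vol(\Omega_j)-\theta\vol(M)$ changes by $(1-\theta)a_j\int\psi$ if $B\subset\Omega_j$, and by $-\theta a_j\int\psi$ otherwise. So there are $a_j\to0$ for which $\Omega_j$ has volume fraction exactly $\theta$ in $g_j$.

Given $c,A>0$, the metrics $g_j$ satisfy the hypothesis of Lemma \ref{lem:open} for large $j$. They converge to $g$, and $g$ ranges over a dense set. This proves the theorem.
\end{proof}

\section{Higher Dimensions}\label{sec:high}

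Here we use the small gaps in the volume spectrum to find a CMC hypersurface whose volume defect is small enough to be corrected in its complement.

\begin{proof}[Proof of Theorem \ref{thm:high}]
Fix $c>0$ and a smooth bumpy metric $g$. Such metrics are dense \cite{Wb}. Constants below depend only on $g$ and $c$.

\smallskip
{\bf Step 1:} We find nearly half-volume CMCs. Let $q$ be a large integer and put $a=q^{1/(n+1)}$. Since $\omega_{2q}\le Ca$, there is $p\in[q,2q)$ with
\[
\omega_{p+1}-\omega_p<\tfrac12c\delta,\qquad\text{where }\delta=C'a^{-n}.
\]
Choose a smooth function $f$, even about $\hv$ and supported in $(\hv-\delta,\hv+\delta)$, with $0\le f\le f(\hv)=\frac12c\delta$ and $|f'|<c$. Let $\Pi$ be the class of a $(p+1)$-sweepout with maximal mass less than $\omega_p+\frac12c\delta$. For $t\in[0,1]$, let $L_t$ be the min-max value of $\M+tf(\vol)$ over $\Pi$. Then $L_t$ is positive and continuous in $t$.

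We claim that $L_1\ge\omega_p+\frac12c\delta>L_0$. This is the cup product argument used for interlacing in \cite{JZ}. On the part of a $(p+1)$-sweepout where the volume differs from $\hv$, the class $\bar\lambda$ vanishes, since one can select the smaller side continuously. So the restriction to any subcomplex neighborhood of the half-volume locus is a $p$-sweepout. Shrinking this neighborhood proves the claim.

Since $g$ is bumpy, the masses of integer combinations of closed embedded minimal hypersurfaces form a countable set. Choose $t\in(0,1)$ with $L_t$ outside this set, and apply Theorem \ref{thm:minmax}. If the resulting region had $|\vol(\Omega)-\hv|\ge\delta$, we would have $H=0$ and $L_t=\|V\|(M)$, a contradiction. So we obtain an almost-embedded CMC boundary with
\[
|H|<c,\qquad|\vol(\Omega)-\hv|\le Ca^{-n},\qquad\area(\bd\Omega)\le Ca.
\]
Passing to the complement if necessary, we may assume $H\ge0$.

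\smallskip
{\bf Step 2:} We correct the volume. By the monotonicity formula and a covering argument, the $r$-neighborhood of $\bd\Omega$ has volume at most $Cra$ for small $r$. Take $r$ to be a small fixed multiple of $1/a$. Mollifying the indicator function of the rest of $\Omega$ gives $\psi\in C_c^\infty(\Omega)$ with
\[
\int\psi\ge\tfrac14\vol(M),\qquad\|\psi\|_{C^{n-1}}\le Ca^{n-1}.
\]
Let $g'=(1+b\psi)^{2/(n+1)}g$, where $b=-2(\vol(\Omega)-\hv)/\int\psi$. Then $\Omega$ has exactly half the volume in $g'$, its mean curvature is unchanged, and
\[
\|g'-g\|_{C^{n-1}}\le C/a.
\]

\smallskip
{\bf Step 3:} We make the boundary embedded. We may assume $H>0$. By the maximum principle, exactly two sheets meet at a touching point, and their mean curvature vectors point away from each other. The difference of their graphs has nonzero Hessian there, so the touching set has measure zero; compare \cite{ZZ}.

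Choose a smooth neighborhood $N$ of its preimage in the abstract hypersurface, of such small measure that the first Dirichlet eigenvalue of $L$ on $N$ is positive. The solution of $Lu=0$ with $u=1$ on $\bd N$ is then positive. The implicit function theorem gives graphs of height $su+O(s^2)$ over $N$, in the direction of the mean curvature vector, with the same constant mean curvature $H$. Extend these to positive graphs of size $O(s)$ over the whole hypersurface.

For small $s>0$ the result is embedded. Its mean curvature error is $O(s)$ and is supported a fixed distance from the touching set. Remove the error by (P1), and restore the volume in a fixed ball. This changes $g'$ by an arbitrarily small amount in $C^\infty$.

\smallskip
{\bf Step 4:} Letting $q\to\infty$, we see that the hypothesis of Lemma \ref{lem:open}, with $\theta=\frac12$ and $A=0$, holds on a $C^{n-1}$-dense set for every $c>0$. It remains to make the area large.

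For this, apply the construction with $c\to0$, choosing $q$ so large that $\delta\to0$ and $\|g'-g\|_{C^{n-1}}\to0$. By \cite[Proposition B.1]{MZhalf}, we may assume that $g$ has no embedded half-volume minimal boundary. In Step 1, take the min-max solution given by the prescribed mean curvature regularization of \cite{MZhalf}; see also \cite[Section 3]{MZalt}. This solution has the properties in Theorem \ref{thm:minmax}, and in addition $V=|\bd\Omega|$ when $H\ne0$. We can ensure that $H\neq0$ by the choice of $t$. Indeed, if $H=0$, then
\[
L_t=m+tf(v)
\]
for one of countably many pairs $(m,v)$, where $v$ is the volume enclosed by a minimal boundary and $f'(v)=0$. Choose $f$ so that $\hv$ is its only critical point in $\{f>0\}$. Since $v\ne\hv$, this forces $f(v)=0$, and so $L_t=m$, which our choice of $t$ excludes. Therefore
\[
\area(\bd\Omega)=\|V\|(M)\ge\omega_{p+1}-\tfrac12c\delta,
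\]
and this tends to infinity with $q$, because $\omega_p\to\infty$ \cite{MN}. Steps 2 and 3 change the area by an arbitrarily small amount. So the hypothesis of Lemma \ref{lem:open} holds on a $C^{n-1}$-dense set for all $c,A>0$, and the theorem follows.
\end{proof}

\end{document}
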